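# A classification of type I defects for multi-component nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum-conserving type I defects of multi-component nonlinear Schrödinger (NLS) equations. Integrability is not assumed, and the couplings at the defect may be arbitrary functions of the fields. We show that such a defect forces the bulk potentials to be polynomials of degree at most four, whose common quartic part defines a Jordan triple system. For phase-invariant potentials, a defect exists if and only if the bulk equation is a Fordy–Kulish equation in a rotating frame. For every irreducible Hermitian symmetric space we list all the defects in closed form. Each has infinitely many conserved quantities and satisfies the classical $r$-matrix relation for the equal-time Poisson bracket. The defect found by Xia for the Manakov equation is a special case, and is unique up to a unitary rotation. We also obtain new integrable boundary conditions, including soliton non-preserving ones.

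**Keywords:** integrable defects, momentum conservation, Jordan triple systems, Fordy–Kulish equations, integrable boundary conditions.

## 1 Introduction

The multi-component NLS equation
$$iu_t+u_{xx}+\nabla W(u)=0,\qquad u(x,t)\in\mathbb C^N,\tag{1.1}$$
with a real potential $W$, models polarised light in fibres and spinor condensates. For $W=\frac12|u|^4$ it is the vector NLS equation, whose case $N=2$ is due to Manakov [1]. Fordy and Kulish [2] attached an integrable equation of this form to every Hermitian symmetric space. Svinolupov [3] related the higher symmetries of such cubic systems to Jordan pairs.

In this paper we ask which equations (1.1) can carry a type I defect, and what these defects are. A type I defect joins two half-lines by sewing conditions that follow from a Lagrangian with no additional variables. Bowcock, Corrigan and Zambon [4] discovered that such a defect can conserve momentum, and that the sewing conditions in their examples are frozen Bäcklund transformations (BTs). Momentum conservation has since been used to constrain relativistic defects whose velocity couplings are constant [4, 5]. That ansatz is too narrow for (1.1), since the couplings depend on the fields already for the scalar NLS defect of [6].

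For the vector equation, defects with their own variables were studied in [7], and BTs in [8]. Zambon [9] asked whether type I defects exist. Xia [10] constructed one for $N=2$, proved an $r$-matrix relation for the equal-space bracket of [11], and left $N>2$ open. We extend this result in three ways.

1. We identify all phase-invariant equations (1.1) that admit a momentum-conserving type I defect. They are the Fordy–Kulish equations (Theorems 1 and 3).
2. We list all such defects for each irreducible Fordy–Kulish equation, focusing or defocusing (Theorem 2). This covers the vector and matrix equations of every size and the two exceptional ones. The classification is local in field space.
3. We prove that every defect in the list is integrable, with the $r$-matrix relation holding for the equal-time bracket, which governs the time evolution.

The defect matrix that emerges is a dressing factor of a familiar kind [8, 12]. Here it is derived from momentum conservation alone. Our treatment of conserved quantities follows the idea of [13]. Equal-time brackets were used for defects with their own variables in [7, 14].

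We also derive boundary conditions by the two reductions used in [9, 10]. Among them are soliton non-preserving conditions with time derivatives, a possibility raised in [9].

Section 2 collects the algebra we need. Section 3 derives the consequences of momentum conservation. Section 4 classifies the defects and proves their integrability. Section 5 treats boundaries, and section 6 contains some remarks.

## 2 Multi-component NLS equations and Jordan triple systems

### 2.1 The Lagrangian and the triple product

Let $\mathcal H=\mathbb C^N$, with Hermitian product $\langle p,q\rangle$ linear in $p$. Gradients and transposes refer to $p\cdot q=\operatorname{Re}\langle p,q\rangle$, and $\dagger$ is the Hermitian adjoint. Potentials are real analytic on $\mathcal H$ and vanish at $0$. The Lagrangian density of (1.1) is
$$\mathcal L=\tfrac12\, iu_t\cdot u-\tfrac12|u_x|^2+W(u).\tag{2.1}$$

A real quartic form of bidegree $(2,2)$ can be written uniquely as
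$$W_4(u)=\tfrac14\langle\{u,u,u\},u\rangle ,\tag{2.2}$$
where $\langle\{p,q,y\},z\rangle$ is linear and symmetric in $p,y$, and antilinear and symmetric in $q,z$. Put $L(p,q)y=\{p,q,y\}$. Then $L(p,q)^\dagger=L(q,p)$ and $\nabla W_4=\{u,u,u\}$. The product is a *Jordan triple product* if
$$[L(y,z),L(p,q)]=L(L(y,z)p,q)-L(p,L(z,y)q).\tag{2.3}$$
In that case we call
$$iu_t+u_{xx}+\{u,u,u\}=0\tag{2.4}$$
a *Fordy–Kulish equation*. The vector equation has $\{p,q,y\}=\langle p,q\rangle y+\langle y,q\rangle p$, and the matrix equation has $\{p,q,y\}=pq^\dagger y+yq^\dagger p$. For a Hermitian operator $S$, the operator $iS$ is a derivation of the product exactly when
$$[S,L(p,q)]=L(Sp,q)-L(p,Sq).\tag{2.5}$$

### 2.2 The Peirce decomposition

Assume (2.3). The following facts are standard [15, 16]. Let $\mathfrak k$ be the real span of the derivations $L(p,q)-L(q,p)$, and let $\mathfrak l$ be its complex span. The space $\mathcal H$ is the orthogonal sum of an ideal $\mathcal H_0$ with zero product and of simple ideals $\mathcal H_\alpha$, $\alpha\ge1$. The simple ideals correspond to irreducible Hermitian symmetric spaces. The algebra $\mathfrak l$ acts irreducibly on each of them and contains its identity operator.

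For simple $\mathcal H$ there are a rank $r$ and a real constant $\varepsilon\ne0$, positive in the focusing case, with these properties.

* Each $w$ in an open dense *regular* set has a unique expansion $w=\sum_{j=1}^r\rho_je_j$, smooth in $w$, with $\rho_1>\dots>\rho_r>0$. The $e_j$ are orthonormal, $\{e_j,e_j,e_j\}=2\varepsilon e_j$, and $L(e_j,e_k)=0$ for $j\neq k$. We set $\rho_0=0$.
* $\mathcal H$ is the orthogonal sum of spaces $\mathcal H_{jk}=\mathcal H_{kj}$, $0\le j,k\le r$, on which $L(e_l,e_l)=\varepsilon(\delta_{lj}+\delta_{lk})$. We have $\{\mathcal H_{jk},\mathcal H_{kl},\mathcal H_{ln}\}\subset\mathcal H_{jn}$, and all other products vanish.
* $\mathcal H_{00}=0$, $\mathcal H_{jj}=\mathbb Ce_j$, and $\mathcal H_{jk}\ne0$ for $j,k\ge1$. The $\mathcal H_{j0}$ are either all zero (*tube type*) or all nonzero.
* For distinct $j,k\geq1$, the map $z^*=\varepsilon^{-1}\{e_j,z,e_k\}$ is an antilinear isometric involution of $\mathcal H_{jk}$, and $L(z,e_k)=L(e_j,z^*)$.

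Let $z\in\mathcal H_{jk}$, with $j\ge1$ and $k\ne j$. If $k\ge 1$, suppose that $z^*=\tau z$ with $\tau=\pm1$. Put $\delta_z=L(z,e_j)-L(e_j,z)$ and $R_z=L(z,e_j)+L(e_j,z)$. The rules above give
$$\delta_zw=\varepsilon(\rho_j-\tau\rho_k)z,\qquad L(z,w)+L(w,z)=(\rho_j+\tau\rho_k)R_z,\qquad R_ze_j=\varepsilon z.\tag{2.6}$$
In particular $\mathfrak l w=\mathcal H$ and $\nabla\rho_j=e_j$.

**Lemma 1.** *Let $h$ be a holomorphic vector field on an open subset of a Jordan triple system $\mathcal H$, with $h'(w)\gamma w=\gamma h(w)$ for all $\gamma\in\mathfrak l$. Near a point with regular components, $h_\alpha=\kappa_\alpha w_\alpha$ for $\alpha\ge1$, where the scalars $\kappa_\alpha$ and the component $h_0$ depend only on $w_0$.*

**Proof.** If $\gamma w=0$, then $\gamma h=0$. Work in one simple ideal. Taking $\gamma=\sum_j L(e_j,e_j)-2\varepsilon$ shows that $h$ has no component in $\mathcal H_{j0}$. Taking $\gamma=\rho_kL(z,e_j)-\rho_jL(z,e_k)$, with $z\in\mathcal H_{jk}$ and distinct $j,k\geq 1$, gives
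$$\rho_k\{z,e_j,h\}=\rho_j\{z,e_k,h\}.$$
Pairing with $e_k$ yields $\langle h,z^*\rangle=0$. Hence $h=\sum h_je_j$, and the same equation gives $\rho_kh_j=\rho_jh_k$. So $h_\alpha=\kappa_\alpha w_\alpha$. By hypothesis, $\kappa_\alpha$ and $h_0$ are constant along $\mathfrak lw=\mathcal H_0^\perp$. □

## 3 Type I defects that conserve momentum

### 3.1 The defect system and its Lagrangian description

Let $u$ live on $x>0$ with potential $W$, and let $\tilde u$ live on $x<0$ with potential $\tilde W$. Write $\mathbf u=(u,\tilde u)|_{x=0}$.

**Definition 1.** A *type I defect* is a Lagrangian
$$\int_{-\infty}^0\tilde{\mathcal L}\,dx+D+\int_0^\infty\mathcal L\,dx,\qquad D=A(\mathbf u_t)-E(\mathbf u),\tag{3.1}$$
where $A$ is a smooth one-form and $E$ a smooth function on an open subset of $\mathcal H\oplus\mathcal H$.

These are the Lagrangians $D(\mathbf u,\mathbf u_t)$ whose sewing conditions contain no second time derivatives. Put $F=dA$ and $G(Y,Z)=Y_u\cdot Z_u-Y_{\tilde u}\cdot Z_{\tilde u}$. Define a vector field $\Xi$ and a $G$-skew operator $\Phi$ by
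$$dE=G(\Xi,\cdot),\qquad F=G(\Phi\,\cdot,\cdot).$$
Varying (3.1) gives the defect conditions
$$\mathbf u_x=\Xi+\Phi\,\mathbf u_t .\tag{3.2}$$

In the bulk, $\partial_t(\frac12 iu_x\cdot u)=\partial_x\mathcal T$, where $\mathcal T=\frac12 iu_t\cdot u+\frac12|u_x|^2+W$. As in [4, 6], we make the following definition.

**Definition 2.** The defect *conserves momentum* if there is a function $P_0(\mathbf u)$ such that $\mathcal T-\tilde{\mathcal T}=dP_0(\mathbf u_t)$ identically in $\mathbf u,\mathbf u_t$, after substitution of (3.2).

The bulk momentum plus $P_0$ is then constant. Let $\theta(Y)=\frac12G(iY,\mathbf u)$, so that $d\theta=-G(i\,\cdot,\cdot)$. The terms of degree two, one and zero in $\mathbf u_t$ give
$$\Phi^2=0,\qquad \theta-\iota_\Xi F=dP_0,\qquad \tfrac12G(\Xi,\Xi)=\tilde W(\tilde u)-W(u).\tag{3.3}$$

### 3.2 The form of the defect

We use the variables $w=u-\tilde u$ and $s=\frac12(u+\tilde u)$, and write $\partial_Y$ for a directional derivative. "Near a generic point" means near each point of an open dense subset of the domain.

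**Lemma 2.** *Suppose the defect conserves momentum. Near a generic point, after a constant unitary transformation of $\tilde u$,*
$$F(Y,Z)=-iS^{-1}Y_w\cdot Z_w,\qquad E=\tfrac12Ss\cdot s+\ell\cdot s+E_0 .\tag{3.4}$$
*Here $S,\ell,E_0$ depend only on $w$, the operator $S$ is Hermitian and invertible, $\iota_\ell F$ is exact, and*
$$(Ss+\ell)\cdot\nabla_wE=\tilde W(s-\tfrac w2)-W(s+\tfrac w2).\tag{3.5}$$
*Conversely, a defect with these properties conserves momentum. Its defect conditions are*
$$w_x=Ss+\ell,\qquad iw_t=S(\nabla_wE-s_x).\tag{3.6}$$

**Proof.** Work where $\Phi$ has locally constant rank, and let $\mathcal K=\ker\Phi$. By (3.3), the Lie derivative of $F$ along $\Xi$ is $-G(i\,\cdot,\cdot)$. Differentiating $\iota_YF=0$ along $\Xi$ therefore gives
$$\Phi[\Xi,Y]=iY\quad\text{for every section $Y$ of }\mathcal K.\tag{3.7}$$
Thus $i\mathcal K\subset\operatorname{im}\Phi\subset\mathcal K$, and these three spaces coincide. Since $\Phi$ is skew, $\mathcal K$ is its own $G$-orthogonal complement. So $\mathcal K=\{(p,Cp)\}$ for a unitary matrix $C(\mathbf u)$.

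We show that $C$ is constant. Let $Y,Z,Z'$ be sections of $\mathcal K$. Since $dF=0$, the distribution $\mathcal K$ is integrable, so $G(\partial_YZ,Z')$ is symmetric in $Y,Z$. It is skew in $Z,Z'$ because $\mathcal K$ is null. Hence it vanishes, and $\partial_YZ\in\mathcal K$. Taking $Z=(p,Cp)$ with constant $p$ gives $\partial_YC=0$.

Next, define a skew form on $\mathcal K$ by $\phi(\Phi Y_1,Z)=G(Y_1,Z)$. By (3.7),
$$\phi(iY,Z)=G([\Xi,Y],Z)=G(\partial_\Xi Y,Z)-\operatorname{Hess}E\,(Y,Z).$$
The first term on the right is skew and the second is symmetric. Therefore
$$2G(\partial_\Xi Y,Z)=\phi(iY,Z)+\phi(Y,iZ).$$
Under $(Y,Z)\mapsto(iY,iZ)$, the left side is unchanged and the right side changes sign. So both vanish, and $\partial_\Xi C=0$. It follows that $C$ is also constant along each $[\Xi,Y]$. By (3.7), the fields $Y$ and $[\Xi,Y]$ span the tangent space. Hence $C$ is constant, and we may take $C=1$.

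Now $G(Y,Z)=Y_w\cdot Z_s+Y_s\cdot Z_w$, and $\mathcal K$ consists of the $s$-directions. Being closed, $F$ has the form $f(w)Y_w\cdot Z_w$. For constant $Y$, equation (3.7) reads $-f\,\nabla_s^2E=i$. So $S=\nabla_s^2E$ is invertible and independent of $s$, and $f=-iS^{-1}$. As $f$ is skew and $S$ is symmetric, $S$ commutes with $i$. This proves (3.4).

For data of the form (3.4) we have $\Phi^2=0$ and
$$\theta-\iota_\Xi F=d(\tfrac12 is\cdot w)-\iota_\ell F.$$
The last equation of (3.3) becomes (3.5), and (3.2) becomes (3.6). This gives the remaining assertions and the converse. □

Thus $F$ is a symplectic form on a domain in $w$-space. Its Hamiltonian vector fields are $-iS\nabla f$, and they include the fields
$$X_p=S(w)p,\qquad p\in\mathcal H.$$
Let $Y$ be a vector field whose Jacobian $Y'$ has complex-linear part $Y_+$ and antilinear part $Y_-$. It preserves $F$ when it preserves the inverse tensor $iS$, that is, when $i\partial_YS=Y'iS+iSY'^T$. Equivalently,
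$$\partial_YS=Y_+S+SY_+^\dagger\quad\text{and}\quad Y_-S\ \text{is symmetric}.\tag{3.8}$$

### 3.3 The form of the bulk equation

**Theorem 1.** *Suppose a momentum-conserving type I defect exists. Then $W$ and $\tilde W$ are polynomials of degree at most four. After a unitary transformation of $\tilde u$, their quartic parts coincide and have the form (2.2) for a Jordan triple product.*

**Proof.** The left side of (3.5) has degree at most three in $s$. Four derivatives in $s$ give $d^4W(u)=d^4\tilde W(\tilde u)$ for independent $u,\tilde u$. Both sides are therefore constant. This proves the assertions on the degree and on the common quartic part $W_4$.

Write $X_pS=-\Gamma(p)-\Gamma(p)^\dagger$, with $\Gamma(p)$ complex linear in $p$. For $Y=X_p$ we have $Y'Sq=(X_qS)p$, so $Y_+Sq=-\Gamma(q)p$. The part of (3.8) that is linear in $p$ then gives
$$\Gamma(p)q=\Gamma(q)p .$$

Let $W_3,\tilde W_3$ be the cubic parts of the potentials. The terms of (3.5) that are cubic in $s$ give
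$$\Gamma(s)s\cdot s=\nabla W_4(s)\cdot w+W_3(s)-\tilde W_3(s).$$
The left side has only the bidegrees $(2,1)$ and $(1,2)$ in $s$. Since $w$ ranges over an open set, $W_4$ has bidegree $(2,2)$. Also $\nabla W_4(s)\cdot w=\{s,w,s\}\cdot s$. By the symmetry of $\Gamma$,
$$\Gamma(p)=L(p,w)+\Gamma_0(p),$$
where $\Gamma_0$ is constant, and vanishes if $W_3=\tilde W_3$.

It follows that
$$[X_p,X_q]=\Gamma(q)^\dagger p-\Gamma(p)^\dagger q=\delta w+\text{const},\qquad \delta=L(p,q)-L(q,p).$$
This field preserves $F$, so by (3.8) the derivative of $S$ along it is $[\delta,S]$. Computing the same derivative directly gives
$$[\delta,S]=L(p,Sq)+L(Sq,p)-L(q,Sp)-L(Sp,q).$$
The part linear in $p$ is (2.5). Thus $iS(w)$ is a derivation for every $w$. Apply $X_y$ to (2.5) and keep the part linear in $y$:
$$[\Gamma(y),L(p,q)]=L(\Gamma(y)p,q)-L(p,\Gamma(y)^\dagger q).$$
Both sides are affine in $w$. Their $w$-dependent parts give (2.3), with $z=w$. □

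Suppose from now on that both potentials are invariant under $u\mapsto e^{i\vartheta}u$. Then
$$W=W_4+\tfrac12mu\cdot u,\qquad \tilde W=W_4+\tfrac12\tilde m\tilde u\cdot\tilde u,$$
with $m,\tilde m$ Hermitian. The proof above shows that
$$X_pS=-L(p,w)-L(w,p),\qquad \partial_{\delta w}S=[\delta,S]\quad(\delta\in\mathfrak k).\tag{3.9}$$
The terms of (3.5) of degree two, one and zero in $s$ are
$$\ell'S+(\ell'S)^T+\partial_\ell S=\tilde m-m,\tag{3.10a}$$
$$S\nabla E_0+\ell'\ell=-\tfrac14\{w,w,w\}-\tfrac12(m+\tilde m)w,\tag{3.10b}$$
$$\partial_\ell E_0=\tfrac18(\tilde m-m)w\cdot w.\tag{3.10c}$$
Put $Qz=\{w,z,w\}$ and $h=S^2w+2\{w,w,w\}$. From (3.9),
$$S\nabla(Sw\cdot w)=2h-6\{w,w,w\}.\tag{3.11}$$

**Lemma 3.** *We have $\tilde m=m$, and $im$ is a derivation. Near a generic point there are real constants $a_\alpha,\beta_\alpha$ such that*
$$\ell_\alpha=ia_\alpha w_\alpha,\qquad h_\alpha=4\beta_\alpha w_\alpha\quad(\alpha\ge1),\qquad QS=SQ.\tag{3.12}$$

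**Proof.** The derivation $iS$ preserves each ideal $\mathcal H_\alpha$. By (3.9), the block $S_0$ is constant, while $S_\alpha$, $\alpha\geq1$, is a nonconstant function of $w_\alpha$ alone.

If $Y$ is holomorphic and preserves $F$, then (3.8) gives $[Y,X_p]=SY'^\dagger p$. Apply both sides to $S$ and keep the part linear in $p$:
$$L(Y'^\dagger p,w)-L(p,Y)=(X_p\partial_YS)_{\rm lin}.\tag{3.13}$$

*The field $\ell$.* The antilinear part of $\ell'S$ is symmetric by (3.8) and skew by (3.10a). So $\ell$ is holomorphic, and
$$\partial_\ell S=\ell'S+S\ell'^\dagger=\tfrac12(\tilde m-m).\tag{3.14}$$
This is constant, so the adjoint of (3.13) gives $L(w,\ell'^\dagger p)=L(\ell,p)$. Apply it to $q$ and pair with $z$. The symmetries of the product give $\ell'L(q,z)w=L(q,z)\ell$. By Lemma 1, $\ell_\alpha=\kappa_\alpha(w_0)w_\alpha$ and $\ell_0=\ell_0(w_0)$.

We now read (3.14) block by block.

* The $(\alpha,0)$ block $w_\alpha\,d\kappa_\alpha\,S_0$ is constant, so $d\kappa_\alpha=0$.
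* The $(\alpha,\alpha)$ block $2(\operatorname{Re}\kappa_\alpha)S_\alpha$ is constant, so $\kappa_\alpha$ is imaginary.
* The $(0,0)$ block is $\partial_\ell S_0=0$. So $\ell_0'S_0$ is holomorphic and skew-Hermitian, and hence constant.

In particular, every block of (3.14) vanishes, and $\tilde m=m$.

*The field $h$.* By (3.10b), the Hamiltonian field $-iS\nabla E_0$ has antilinear Jacobian $\frac i4Q$. The operator $iQ$ is symmetric, so (3.8) gives $QS=SQ$. Since $iS$ is a derivation, $SQp=2\{Sw,p,w\}-QSp$, and hence $\{Sw,p,w\}=SQp$. The part of $X_ph$ that is antilinear in $p$ is
$$-\{w,p,Sw\}-SQp+2QSp=0 .$$
So $h$ is holomorphic. By (3.9), it satisfies the hypothesis of Lemma 1. As $h_\alpha$ depends only on $w_\alpha$ and $\langle h_\alpha,w_\alpha\rangle$ is real, we obtain (3.12).

*The matrix $m$.* By (3.10b) and (3.11), the field $Y=i(mw+\ell'\ell+\frac1{12}h)$ is Hamiltonian. It equals $i(\hat mw+c)$, where $c\in\mathcal H_0$ is constant and $\hat m-m$ is block diagonal and a real scalar on each simple ideal. Equation (3.13) becomes
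$$\hat mL(p,w)-L(p,w)\hat m^\dagger=L(\hat m^\dagger p,w)-L(p,\hat mw).$$
The operator $\hat m-m$ satisfies this real-linear equation. So $m$ satisfies it too, which is (2.5). □

## 4 The integrable defects of the Fordy–Kulish equations

### 4.1 Classification of the defects

Let $\mathcal H$ be simple, and let $a,\beta$ be real constants. On an open set of regular $w$, choose continuous nonzero real functions $\Omega_1,\dots,\Omega_r$ and a real constant $\Omega_0$ with
$$\Omega_j^2=\beta-\varepsilon\rho_j^2,\qquad j=0,1,\dots,r.\tag{4.1}$$
In tube type the condition for $j=0$ is omitted, and $\Omega_0$ is arbitrary. Define
$$S=\Omega_j+\Omega_k\ \text{ on }\mathcal H_{jk},\qquad \psi=\sum_{j=1}^r\frac{\Omega_0-\Omega_j}{\varepsilon\rho_j}\,e_j,\qquad \Sigma=\sum_{j=1}^r\Omega_j .\tag{4.2}$$

**Theorem 2.** *For the equation (2.4) on both half-lines, the Lagrangian*
$$D=-\tfrac12\, i\psi\cdot w_t-\tfrac12Ss\cdot s-ia\,w\cdot s-\tfrac1{24}Sw\cdot w-\frac{\beta-3a^2}{6\varepsilon}\,\Sigma\tag{4.3}$$
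*conserves momentum. Its defect conditions are*
$$\begin{aligned}w_x&=Ss+iaw,\\ iw_t&=-S(s_x+ias)-\{s,s,w\}-\tfrac14\{w,w,w\}+a^2w .\end{aligned}\tag{4.4}$$
*Conversely, near a generic point every momentum-conserving type I defect of (2.4) has the form (4.3), up to a total time derivative, a constant, and a unitary automorphism of the triple product acting on $\tilde u$.*

**Proof.** One calculation serves both directions. Suppose that $S$ is invertible and satisfies (2.5) and the second equation of (3.9). Suppose also that $S=\Omega_j+\Omega_k$ on $\mathcal H_{jk}$ at a given point, for some real numbers $\Omega_j$. For $z$ as in (2.6), equation (2.5) gives $[\delta_z,S]=(\Omega_j-\Omega_k)R_z$. Since $Sz$ is a multiple of $\delta_zw$, we get
$$X_zS=\frac{\Omega_j^2-\Omega_k^2}{\varepsilon(\rho_j-\tau\rho_k)}\,R_z .$$
By (2.6), the first equation of (3.9) therefore holds for $p=z\neq0$ if and only if
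$$\Omega_j^2+\varepsilon\rho_j^2=\Omega_k^2+\varepsilon\rho_k^2.\tag{4.5}$$

*Existence.* The operator in (4.2) equals
$$S=2\Omega_0+\varepsilon^{-1}\sum_{j\geq1}(\Omega_j-\Omega_0)L(e_j,e_j).$$
It is equivariant, and $iS\in\mathfrak k$. It is invertible because the $\rho_j$ are distinct. Hence the first equation of (3.9) holds for the vectors $z$ above. For $p=e_j$ both sides equal $-2\rho_jL(e_j,e_j)$, and for $p=ie_j$ both vanish. These vectors span $\mathcal H$ over $\mathbb R$, so (3.9) holds.

Next we compute $dA$ for $A=-\frac12i\psi\cdot dw$. Let $\psi_j$ be the coefficients of $\psi$, with $\psi_0=0$. By equivariance and (2.6),
$$\psi'z=\frac{\psi_j-\tau\psi_k}{\rho_j-\tau\rho_k}\,z,\qquad \psi'e_j=\frac{d\psi_j}{d\rho_j}\,e_j,\qquad \psi'(ie_j)=\frac{\psi_j}{\rho_j}\,ie_j.$$
Thus $\psi'$ is symmetric, and $dA(Y,Z)=-i\psi_+Y\cdot Z$, where $\psi_+$ is the complex-linear part of $\psi'$. Multiplication by $i$ reverses $\tau$, so $\psi_+$ is found by averaging. On $\mathcal H_{jk}$ and $\mathcal H_{jj}$ respectively, it equals
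$$\frac{\rho_j\psi_j-\rho_k\psi_k}{\rho_j^2-\rho_k^2}=\frac1{\Omega_j+\Omega_k},\qquad \frac1{2\rho_j}\frac{d(\rho_j\psi_j)}{d\rho_j}=\frac1{2\Omega_j}.$$
So $\psi_+=S^{-1}$, and (4.3) has the form (3.4) with $\ell=iaw$.

By (4.1), we have $h=4\beta w$ and $S\nabla\Sigma=-2\varepsilon w$. The second identity shows that $\iota_\ell F=-\frac a{2\varepsilon}d\Sigma$. Together with (3.11), the two identities give (3.10b) with $m=\tilde m=0$. Equations (3.10a) and (3.10c) follow from phase invariance, and the cubic terms of (3.5) follow from (3.9). By Lemma 2, momentum is conserved. Finally, (3.9) and (3.10b) give
$$S\nabla_wE=-\{s,s,w\}-iaSs-\tfrac14\{w,w,w\}+a^2w,$$
so (3.6) becomes (4.4).

*Uniqueness.* The unitary transformation in Lemma 2 preserves $W_4$, so it is an automorphism. Lemma 3 gives $\ell=iaw$, $h=4\beta w$ and $QS=SQ$.

Take a regular $w$ with $\rho_j^2\ne\rho_k\rho_l$ whenever $k\neq l$. The eigenspace of $Q$ for the eigenvalue $2\varepsilon\rho_j^2$ is then $\mathbb Re_j$. So $Se_j=2\Omega_je_j$ with $\Omega_j$ real, and $h=4\beta w$ gives (4.1) for $j\ge1$.

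By (2.5), $S$ commutes with each $L(e_j,e_j)$, so it preserves each $\mathcal H_{jk}$. For distinct $j,k\ge1$ and $z\in\mathcal H_{jk}$, the derivation property gives
$$Sz^*=2(\Omega_j+\Omega_k)z^*-(Sz)^*.$$
On this space $Qz=2\varepsilon\rho_j\rho_kz^*$, so $QS=SQ$ gives $Sz^*=(Sz)^*$. Hence $S=\Omega_j+\Omega_k$ there. This determines $S$ in tube type.

Otherwise, let $\mathcal H'$ be the sum of the $\mathcal H_{jk}$ with $j,k\ge1$, and let $\mathcal H''$ be the sum of the $\mathcal H_{j0}$. Put
$$\hat S=S-\varepsilon^{-1}\sum_{j\geq1}\Omega_jL(e_j,e_j).$$
The derivation $i\hat S$ vanishes on $\mathcal H'$, so it commutes with $L(\mathcal H',\mathcal H')$. The operator $\varepsilon^{-1}\sum_j L(e_j,e_j)$ equals $2$ on $\mathcal H'$ and $1$ on $\mathcal H''$. It defines a grading $\mathfrak l=\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$.

For $\delta\in\mathfrak k\cap\mathfrak l_0$, the vector $p=S^{-1}\delta w$ lies in $\mathcal H'$, and (3.9) gives $[\delta,S]=-L(p,w)-L(w,p)$. Hence $[\delta,\hat S]$ lies in the span of $L(\mathcal H',\mathcal H')$, and $[[\delta,\hat S],\hat S]=0$. Since $\hat S$ is Hermitian, $[\delta,\hat S]=0$. So $\hat S$ commutes with $\mathfrak l_0$.

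If $\mathcal N\subset\mathcal H''$ is $\mathfrak l_0$-invariant, then $\mathcal N+\mathfrak l_1\mathcal N$ is $\mathfrak l$-invariant. Therefore $\mathcal H''$ is irreducible under $\mathfrak l_0$. By Schur's lemma, $\hat S$ is a real scalar $\Omega_0$ on $\mathcal H''$, and (4.5) gives $\Omega_0^2=\beta$.

Thus $S$ is given by (4.2). It determines $A$ up to an exact form, and (3.10b) determines $E_0$ up to a constant. □

For $\beta=b^2$ with $b>0$, we call the choice $\Omega_0=b$, $\Omega_j>0$ the *principal branch*. Comparing eigenvalues on each $\mathcal H_{jk}$ gives
$$S=\Big(2b^2-L(w,w)+2\big(b^4-b^2L(w,w)+\tfrac14Q^2\big)^{1/2}\Big)^{1/2},\qquad \psi=(b+\tfrac12S)^{-1}w.\tag{4.6}$$
Also $\Sigma$ is an affine function of $\operatorname{tr}S$. This defect is therefore analytic on the whole domain $\varepsilon\rho_1^2<b^2$, including $w=0$. All identities extend to that domain by continuity.

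**Theorem 3.** *Let $W$ and $\tilde W$ be phase invariant. A momentum-conserving type I defect exists if and only if, after a unitary transformation of $\tilde u$,*
$$\tilde W=W=W_4+\tfrac12mu\cdot u,$$
*where $W_4$ defines a Jordan triple product and $im$ is a skew-Hermitian derivation of it. In that case $e^{-imt}u$ satisfies the Fordy–Kulish equation (2.4).*

**Proof.** Necessity follows from Theorem 1 and Lemma 3. For sufficiency, take $\ell=0$, take $S=1$ on $\mathcal H_0$, and take the principal branch with $a=0$ on each simple ideal. The automorphisms $e^{imt}$ preserve each ideal, and they preserve $F$. So near $w=0$ there is a function $E_m$ with $S\nabla E_m=-mw$. Adding it to $E_0$ solves (3.10), and Lemma 2 applies. The last assertion holds because $e^{imt}$ is an automorphism. □

**Remark 1.** For the vector NLS equation, $r=\varepsilon=1$. With $\Omega_0=b$ and $\Omega=\pm\sqrt{b^2-|w|^2}$, formula (4.3) becomes
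$$2D=\frac{\operatorname{Im}\langle w,w_t\rangle-|u|^2|\tilde u|^2+|\langle u,\tilde u\rangle|^2}{\Omega+b}-\frac{\Omega^3}{3}-\Omega\big(|u|^2+|\tilde u|^2-a^2\big)+2a\operatorname{Im}\langle u,\tilde u\rangle .$$
For $N=2$ this is the defect of [10], with $(a,b)$ in place of $(3a,3b)$ and up to a total derivative. Theorem 2 shows that the Manakov equation has no other, apart from a rotation of $\tilde u$. For the matrix equation, the principal branch is
$$Sz=\sqrt{b^2-ww^\dagger}\;z+z\,\sqrt{b^2-w^\dagger w}.$$

### 4.2 Integrability of the defect system: conserved quantities

Let $\mathfrak g=\mathfrak k\oplus\mathcal H$ be the simple Lie algebra with
$$[\delta,p]=\delta p,\qquad [p,q]=L(q,p)-L(p,q).$$
Let $(\,,)$ be its invariant form extending $p\cdot q$, and let $J\in\mathfrak k$ be multiplication by $i$. The Lax pair of (2.4) is [2]
$$U=\lambda J+u,\qquad V=-\lambda U+V_0,\qquad V_0=iu_x+iL(u,u).\tag{4.7}$$
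We use the adjoint representation. For a defect of Theorem 2, put $\xi=-iS+iw\in\mathfrak k\oplus\mathcal H$ and $\zeta=\lambda-a$, and define
$$B(\lambda)=\big(\zeta-\tfrac12\operatorname{ad}_\xi\big)^{-1}\big(\zeta+\tfrac12\operatorname{ad}_\xi\big).\tag{4.8}$$

**Proposition 1.** *The matrix $B(\lambda)$ is an automorphism of $\mathfrak g$, and (4.4) is equivalent to*
$$B_t=VB-B\tilde V\quad\text{at }x=0,\ \text{for all }\lambda.\tag{4.9}$$

**Proof.** Equations (3.9) say that $X_p\xi=[p,\xi]$ and $\partial_{\delta w}\xi=[\delta,\xi]$. So $\xi(w)$ parametrises an open piece of an adjoint orbit.

We compute
$$\operatorname{ad}_\xi J=w,\qquad \operatorname{ad}_\xi^2J=-iSw-2iL(w,w),\qquad \operatorname{ad}_\xi^3J=-h=-4\beta w.$$
In the last step, the $\mathfrak k$-component vanishes because $[S,L(w,w)]=0$ and $L(Sw,w)=L(w,Sw)$. These identities hold on an open piece of the orbit. Hence $\operatorname{ad}_\xi^3+4\beta\operatorname{ad}_\xi$ annihilates all conjugates of $J$ near $J$. These span the simple algebra $\mathfrak g$, so
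$$\operatorname{ad}_\xi^3=-4\beta\operatorname{ad}_\xi .$$
For large $\lambda$, it follows that $\log B$ is a scalar multiple of $\operatorname{ad}_\xi$. So $B$ is an automorphism for large $\lambda$, and by rationality it is one away from its poles.

By (4.8),
$$Z=BZ'\iff\zeta(Z-Z')=\tfrac12[\xi,Z+Z'].\tag{4.10}$$
If $\xi_t=[\eta,\xi]$, then $B_tB^{-1}=\operatorname{ad}(\eta-B\eta)$. So (4.9) says that $V-\eta=B(\tilde V-\eta)$, that is,
$$\xi_t=\zeta(V-\tilde V)+\tfrac12[V+\tilde V,\xi]=-\lambda[s+aJ,\xi]+\zeta(V_0-\tilde V_0)+\tfrac12[V_0+\tilde V_0,\xi].$$
The coefficient of $\lambda$ gives $V_0-\tilde V_0=[s+aJ,\xi]$. Its $\mathfrak k$-component is an identity, and its $\mathcal H$-component is the first equation of (4.4). What remains is
$$\xi_t=\big[\,is_x-as+iL(s,s)+\tfrac i4L(w,w)-a^2J,\ \xi\,\big].$$
Both sides are tangent to the orbit, so it suffices to compare their $\mathcal H$-components. This gives the second equation of (4.4). □

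We recall the formal diagonalisation of the bulk Lax pair [17]. There is a series $g=\exp\sum_{n\ge1}g_n\lambda^{-n}$, with $g_n\in\mathcal H$ differential polynomials in $u$, such that the gauge transforms $U^g$ and $V^g$ take values in $\mathfrak k$. Since $J$ is central in $\mathfrak k$, we have $(J,U^g)_t=(J,V^g)_x$. The coefficient of $\lambda^{-n}$ in $(J,U^g)$ has quadratic part proportional to $u\cdot(i\partial_x)^{n-1}u$, up to a total derivative. These densities are therefore linearly independent.

**Proposition 2.** *For smooth, rapidly decreasing solutions of the defect system, every coefficient of*
$$I(\lambda)=\int_{-\infty}^0(J,\tilde U^{\tilde g}-\lambda J)\,dx+\int_0^\infty(J,U^g-\lambda J)\,dx+\big(J,\log(g^{-1}B\tilde g)\big)\Big|_{x=0}$$
*is conserved.*

**Proof.** By (4.9), the series $\hat B=g^{-1}B\tilde g$ satisfies $\hat B_t=V^g\hat B-\hat B\tilde V^{\tilde g}$. Write $\hat B=e^\pi e^\chi$, where $\pi$ and $\chi$ are series of order $\lambda^{-1}$ with values in $\mathcal H$ and $\mathfrak k$ respectively.

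Suppose that $\pi$ has a nonzero leading term $\pi_n\lambda^{-n}$. The $\mathcal H$-component of $\hat B_t\hat B^{-1}$ is then $O(\lambda^{-n})$. That of $V^g-\hat B\tilde V^{\tilde g}\hat B^{-1}$ begins with $\lambda^{2-n}[\pi_n,J]\neq0$, which is impossible.

Hence $\pi=0$, and $(J,\chi)_t=(J,V^g-\tilde V^{\tilde g})$. This cancels the flux of the two integrals at $x=0$. □

### 4.3 Integrability of the defect system: classical r-matrix approach

Work on an interval $[-\Lambda,\Lambda]$, and let $u$ denote the field on both sides. The symplectic form of the action (3.1) is $-\int iY\cdot Z\,dx+F(Y,Z)$. Consider functionals whose variation has the form
$$df(Y)=\int\frac{\delta f}{\delta u}\cdot Y\,dx+\nabla_wf\cdot Y_w,$$
with bounded $\delta f/\delta u$. This splitting is unique. The equal-time Poisson bracket of two such functionals is
$$\{f,f'\}=\int i\frac{\delta f}{\delta u}\cdot\frac{\delta f'}{\delta u}\,dx+iS\nabla_wf\cdot\nabla_wf'.\tag{4.11}$$
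Let $T_\pm(\lambda)$ be the transition matrices of $U$ across the right and left half-intervals, and put $T=T_+BT_-$.

**Proposition 3.** *With $\mathcal C$ the Casimir tensor of $(\,,)$, we have*
$$\{T_1(\lambda),T_2(\mu)\}=\Big[\frac{\mathcal C}{\lambda-\mu},\,T_1(\lambda)T_2(\mu)\Big].\tag{4.12}$$
*For periodic conditions at $x=\pm\Lambda$, the functions $\operatorname{tr}T(\lambda)^n$ are conserved and in involution.*

**Proof.** Let $f$ be a function of $T(\lambda)$, with $df=(Z,dT\,T^{-1})$. Define $\Psi(x)$ by
$$\Psi(\Lambda)=Z,\qquad \Psi_x=[U,\Psi],\qquad \Psi_+=B\Psi_-,$$
where $\Psi_\pm=\Psi(\pm0)$. Then $\Psi(-\Lambda)=T^{-1}Z$, and $\delta f/\delta u$ is the $\mathcal H$-component of $\Psi$. Use primes for a second function, of $T(\mu)$. The integrand of (4.11) is
$$([J,\Psi],\Psi')=\frac{\partial_x(\Psi,\Psi')}{\lambda-\mu}.$$

A variation $d\xi=[\eta,\xi]$ changes $f$ by $(\Psi_+-\Psi_-,\eta)$. By (4.10), this equals $(\Theta,d\xi)$, where
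$$\Theta=\frac{\Psi_++\Psi_-}{2\zeta},\qquad [\xi,\Theta]=\Psi_+-\Psi_- .$$
The last term of (4.11) equals $\Delta=-(\xi,[\Theta,\Theta'])$. Indeed, this is immediate for $\Theta,\Theta'\in\mathcal H$, and both expressions depend only on the induced covectors on the orbit. By invariance of the form,
$$2\zeta\Delta=(\Psi_++\Psi_-,\Psi'_+-\Psi'_-),\qquad 2\zeta'\Delta=-(\Psi_+-\Psi_-,\Psi'_++\Psi'_-).$$
Subtracting gives $(\lambda-\mu)\Delta=(\Psi_+,\Psi_+')-(\Psi_-,\Psi_-')$. This cancels the contribution of the integral at $x=\pm0$. We are left with
$$(\lambda-\mu)\{f,f'\}=(Z,Z')-\big(T(\lambda)^{-1}Z,\,T(\mu)^{-1}Z'\big),\tag{4.13}$$
which is (4.12).

For a class function we have $T^{-1}Z=Z$, so the right side of (4.13) vanishes. Conservation follows from (4.9) and the bulk zero-curvature equation. □

## 5 New integrable boundary conditions

We use the principal branch (4.6). Let $C$ be a unitary automorphism of the triple product with $C^2=1$, and put $u_\pm=\frac12(1\pm C)u$. With $a=0$, the reduction $\tilde u(x)=Cu(-x)$ turns (4.4) into the boundary condition
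$$\begin{aligned}&2u_{+,x}=S(2u_-)u_+,\\ &2iu_{-,t}+S(2u_-)u_{-,x}+2\{u_+,u_+,u_-\}+2\{u_-,u_-,u_-\}=0.\end{aligned}\tag{5.1}$$
The operator $S(2u_-)$ commutes with $C$, because $S$ is even and equivariant. So the two equations lie in complementary subspaces.

Alternatively, set $\tilde u(0)=0$ and eliminate $\tilde u_x$ from (4.4). Using $h=4b^2w$, we obtain
$$iu_t+S(u)u_x+\{u,u,u\}-(a^2+b^2)u=0\qquad(x=0).\tag{5.2}$$

Let $\sigma$ be the involution of $\mathfrak g$ given by $\delta+p\mapsto C\delta C-Cp$. Define $K=B(\lambda)\sigma$ for (5.1), and $K=B(\lambda)B(-\lambda)^{-1}$ for (5.2).

**Proposition 4.** *In both cases $K_t=V(\lambda)K-KV(-\lambda)$ at $x=0$. On $[0,\Lambda]$ with $u(\Lambda)=0$, the Sklyanin traces [18]*
$$\operatorname{tr}\big(T_+(\lambda)K(\lambda)T_+(-\lambda)^{-1}\big)$$
*are conserved. They are in involution for the bracket induced by (4.11).*

**Proof.** At $x=0$ we have $\tilde V(\lambda)=\sigma V(-\lambda)\sigma$ in the first case, and $\tilde V(\lambda)=\tilde V(-\lambda)$ in the second. So (4.9) gives the equation for $K$. Conservation follows because $V$ is even in $\lambda$ at $x=\Lambda$.

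For (5.1), let $f_\lambda=\operatorname{tr}(T(\lambda)\sigma)$ on the phase space of the defect system. Its gradient satisfies $T^{-1}Z=\sigma Z$, so the $f_\lambda$ commute by (4.13). The symplectic involution $u(x)\mapsto Cu(-x)$ sends $T(\lambda)$ to $\sigma T(-\lambda)^{-1}\sigma$. Since $T$ and $\sigma$ preserve $(\,,)$, it sends $f_\lambda$ to $f_{-\lambda}$.

The functions $\frac12(f_\lambda+f_{-\lambda})$ are thus invariant, and their Hamiltonian fields are tangent to the fixed set. They still commute on that set. The fixed set is the phase space of the boundary problem, and there these functions are the Sklyanin traces.

For (5.2), omit the left half-interval, so that $T=T_+B$. The trace is $\operatorname{tr}(T(\lambda)T(-\lambda)^{-1})$. Its gradients in $T(\pm\lambda)$ are $\pm Z$, and $T(\lambda)^{-1}Z=T(-\lambda)^{-1}Z$. By (4.13), the bracket of two such traces is a multiple of
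$$\frac1{\lambda-\mu}-\frac1{\lambda+\mu}+\frac1{\lambda+\mu}-\frac1{\lambda-\mu}=0 .\qquad\square$$

**Remark 2.** For the Manakov equation, (5.1) gives the three cases obtained by folding in [10], and (5.2) gives the remaining condition of that paper. For the $n\times n$ matrix equation with $n\ge2$, one may also take $Cu=\pm u^T$. Then $\sigma$ fixes $J$ and interchanges the two factors $\mathfrak{su}(n)$ of $\mathfrak k$, so it is an outer automorphism of $\mathfrak{su}(2n)$. The corresponding conditions (5.1) are of the soliton non-preserving type described in [19], and they contain time derivatives.

## 6 Concluding remarks

For phase-invariant NLS systems, the existence of a single momentum-conserving type I defect forces the bulk equation to be of Fordy–Kulish type. For irreducible equations it also fixes the defect, up to two parameters, a choice of signs and an automorphism. The defect system then has a Lax representation and an equal-time $r$-matrix.

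Three questions lie outside these results.

1. Without phase invariance, Theorem 1 determines the quartic part of the potential. We have not classified the terms of lower degree.
2. Definition 1 excludes auxiliary variables and constraints on $\mathbf u$. It would be interesting to extend Lemma 2 to such defects.
3. We have proved conservation and involution. We have not addressed the completeness of the conserved quantities.
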